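\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\begin{document}

\title{Kleinecke-Shirokov-type theorems for commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a commutator $Y=AB-BA$ of Hilbert space operators which commutes with $AY-YA$ need not be quasinilpotent. This settles the remaining case of a question of Kramar and Kramar Fijav\v{z}. We also determine the von Neumann algebras which contain such examples, and find how the phenomenon depends on the dimension for matrices with Hermitian $A.$
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Jacobson's lemma and the Kleinecke-Shirokov theorem}

The Kleinecke-Shirokov theorem is one of the few general restrictions on the spectrum of a commutator which do not rely on a trace. All algebras and spaces in this paper are complex. For an element $A$ of an algebra, we denote by $\delta_A$ the inner derivation
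$$\delta_A(S)=[A,S]=AS-SA.$$
Given $A$ and $B,$ we always write $Y=[A,B].$ The letter $H$ stands for a separable infinite-dimensional Hilbert space, and matrices are equipped with the operator norm.

Jacobson \cite{Jacobson} proved that if $A$ and $B$ are matrices and $A$ commutes with $Y,$ then $Y$ is nilpotent. Kleinecke \cite{Kleinecke} and Shirokov \cite{Shirokov} showed that in a Banach algebra the same hypothesis forces $Y$ to be quasinilpotent. Indeed, in this case $\delta_A^n(B^n)=n!\,Y^n,$ so that
\begin{equation}\label{ks estimate}
\|Y^n\|^{1/n}\leq\frac{2e}{n}\|A\|\|B\|,\quad n\geq1.
\end{equation}
For matrices, this is a quantitative form of Jacobson's lemma in which the dimension does not appear.

\subsection{The weakened condition and the results of \cite{St}}

Kramar and Kramar Fijav\v{z} found that Jacobson's lemma holds under a weaker hypothesis. Their first theorem assumes only that $Y$ commutes with $AY-YA.$ Their second theorem assumes, more generally, that for some $k\geq1$
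\begin{equation}\label{weak condition}\tag{$W_k$}
\delta_Y^{k+1}(A)=0.
\end{equation}
The hypothesis of the first theorem is $(W_1),$ and it implies $(W_k)$ for every $k\geq1.$ They asked whether the two theorems extend to bounded operators on infinite-dimensional spaces, where nilpotency has to be replaced by quasinilpotency. We take the statements of these theorems and of the question from Stankovi\'c \cite[Section 1 and Question 1.1]{St}.

The best positive result so far is the following one \cite[Corollary 3.2]{St}. It covers compact commutators, and it contains the theorems for matrices.

\begin{thm}\label{riesz theorem} Let $A$ and $B$ be bounded operators on a Banach space which satisfy \eqref{weak condition}. The Riesz subspace of $Y$ at any nonzero isolated point of $\sigma(Y)$ is infinite-dimensional. In particular, if $Y$ is a Riesz operator, then it is quasinilpotent.
\end{thm}

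For $k\geq2,$ the question is answered in the negative in \cite[Proposition 2.1]{St}. There one takes $Y=I+N$ with a noncompact $N$ such that $N^2=0.$ Then $\delta_Y^3=0$ identically, so \eqref{weak condition} places no restriction on $A,$ and the Brown-Pearcy theorem \cite{BP} supplies $A$ and $B.$

This argument does not reach the case $k=1,$ which is left open in \cite{St}. As is observed in \cite[Remark 2.2]{St}, for $N^2=0$ we have
\begin{equation}\label{second derivation}
\delta_{I+N}^2(A)=-2NAN.
\end{equation}
Thus, $(W_1)$ ties the commutator to one of its own factors, and the Brown-Pearcy theorem gives no control of this kind.

\subsection{Statement of main results}

We first settle the case $k=1.$ The answer is negative even for a self-adjoint $A$ with finite spectrum, and it stays negative if we add any finite number of similar commutation relations.

\begin{thm}\label{main1} Let $m\geq1$ and let $\Sigma\subset\mathbb{C}$ be a nonempty compact set. There exist $A,B\in B(H)$ such that $A$ is self-adjoint with finite spectrum, $\sigma(Y)=\Sigma$ and
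\begin{equation}\label{many relations}
[\delta_A^i(Y),\delta_A^j(Y)]=0,\quad i,j\geq0,\quad i+j\leq m.
\end{equation}
In particular, $Y$ commutes with $AY-YA.$ For $\Sigma=\{1\},$ one can have $(Y-I)^2=0.$
\end{thm}

We deduce Theorem \ref{main1} from the purely algebraic Theorem \ref{algebraic theorem} below. The latter also gives examples on the classical Banach spaces (Corollary \ref{banach corollary}).

Next, we ask what remains of \eqref{ks estimate} for $d\times d$ matrices. It turns out that the dimension cannot be removed. For Hermitian $A$ it enters only through its logarithm, and the decay of $\|Y^n\|^{1/n}$ sets in when $n$ is of order $\log(d).$

\begin{thm}\label{main2}
\begin{enumerate}[{\rm (i)}]
\item There is an absolute constant $c>0$ with the following property. Whenever $n\geq1$ and $d\geq10^{n+2},$ there exist $d\times d$ contractions $A=A^*$ and $B$ which satisfy $(W_1)$ and
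$$\|Y^n\|^{1/n}\geq c.$$
\item For every $k\geq1$ there is a constant $C_k$ such that all $d\times d$ matrices $A=A^*$ and $B$ with $d\geq2$ which satisfy \eqref{weak condition} obey
$$\|Y^n\|^{1/n}\leq C_k\|A\|\|B\|\,\frac{\log(d)}{n}\log\Big(2+\frac{n}{\log(d)}\Big),\quad n\geq1.$$
\end{enumerate}
\end{thm}

Part (i) is derived from Theorem \ref{lower theorem}, and part (ii) from the resolvent estimate in Theorem \ref{resolvent theorem}.

Finally, we describe the von Neumann algebras to which the matrix theorems extend. A faithful finite trace is not enough, since they fail in every factor of type ${\rm II}_1.$

\begin{thm}\label{main3} Let $k\geq1$ and let $\mathcal{M}$ be a von Neumann algebra. The following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The commutator $Y$ is quasinilpotent whenever $A,B\in\mathcal{M}$ satisfy \eqref{weak condition}.
\item The commutator $Y$ is quasinilpotent whenever $A=A^*$ and $B$ in $\mathcal{M}$ satisfy $(W_1).$
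\item $\mathcal{M}$ is a finite direct sum of algebras of type ${\rm I}_n$ with $n$ finite.
\end{enumerate}
\end{thm}

This theorem is proved in the last section. There we also extend the positive result for compact operators to all $C^*$-algebras of type I.

\subsection{Iterated commutators}

Let $Y$ be an element of a unital algebra. For $j\geq0,$ let $\mathcal{F}_j$ be the kernel of $\delta_Y^{j+1},$ and set $\mathcal{F}_j=\{0\}$ for $j<0.$ Thus, $I\in\mathcal{F}_0,$ and \eqref{weak condition} means that $A\in\mathcal{F}_k.$ The definition and the Leibniz rule give
\begin{equation}\label{filtration}
\delta_Y(\mathcal{F}_j)\subset\mathcal{F}_{j-1},\qquad\mathcal{F}_i\mathcal{F}_j\subset\mathcal{F}_{i+j},\qquad i,j\in\mathbb{Z}.
\end{equation}
Note that $\delta_{Y-\lambda I}=\delta_Y$ for every scalar $\lambda,$ and that \eqref{weak condition} is preserved when $A$ or $B$ is multiplied by a scalar.

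\section{Failure of quasinilpotency under the weakened condition}

In this section, $\mathcal{A}$ is a nonzero unital algebra containing elements $s_1,s_2,t_1,t_2$ such that
\begin{equation}\label{leavitt}
t_1s_1=t_2s_2=1,\qquad s_1t_1+s_2t_2=1.
\end{equation}
The algebra $B(E)$ has such elements whenever a nonzero Banach space $E$ is isomorphic to $E\oplus E.$ One composes the isomorphism with the coordinate projections, and its inverse with the coordinate embeddings.

Pearcy and Topping \cite{PT} proved that every operator on $H$ is a sum of five idempotents. Zero sums of nonzero idempotents, and the special role of the number five, were studied by Bart, Ehrhardt and Silbermann \cite{BES}. We need idempotents for which several weighted sums vanish simultaneously. The case $m=0$ of the next lemma is the phenomenon known from these papers.

\begin{lem}\label{idempotent lemma} Let $m\geq0,$ let $M=5(m+1)$ and let $a_1,\ldots,a_M$ be distinct complex numbers. There exist columns $c_i\in M_{2,1}(\mathcal{A})$ and rows $r_i\in M_{1,2}(\mathcal{A})$ such that $r_ic_i=1$ for $1\leq i\leq M$ and
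\begin{equation}\label{moments}
\sum_{i=1}^Ma_i^j\,c_ir_i=0,\quad 0\leq j\leq m.
\end{equation}
\end{lem}
\begin{proof} We look for $c_i$ and $r_i$ in the form
$$c_i=\begin{pmatrix}x_i\\1\end{pmatrix},\qquad r_i=\begin{pmatrix}y_i&1-y_ix_i\end{pmatrix},\qquad x_i,y_i\in\mathcal{A}.$$
For any choice of $x_i$ and $y_i,$ we have $r_ic_i=1$ and
$$c_ir_i=\begin{pmatrix}x_iy_i&x_i-x_iy_ix_i\\y_i&1-y_ix_i\end{pmatrix}.$$
Set $b_j=\sum_{i=1}^Ma_i^j.$ Then \eqref{moments} is the following system of equations, where $0\leq j\leq m$:
\begin{equation}\label{diagonal equations}
\sum_ia_i^jx_iy_i=0,\qquad\sum_ia_i^jy_ix_i=b_j1,
\end{equation}
\begin{equation}\label{corner equations}
\sum_ia_i^jy_i=0,\qquad\sum_ia_i^j(x_i-x_iy_ix_i)=0.
\end{equation}

Split $\{1,\ldots,M\}$ into five sets $G_0,\ldots,G_4$ of $m+1$ elements each. For every $l,$ the Vandermonde matrix $(a_i^j)_{0\leq j\leq m,\,i\in G_l}$ is invertible. Hence, there are scalars $\alpha_i$ such that
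$$\sum_{i\in G_0}a_i^j\alpha_i=2b_j,\qquad\sum_{i\in G_1}a_i^j\alpha_i=\sum_{i\in G_2}a_i^j\alpha_i=-b_j,\qquad0\leq j\leq m.$$
Define
$$x_i=\alpha_i1,\quad y_i=1\quad(i\in G_0),\qquad x_i=\alpha_it_l,\quad y_i=s_l\quad(i\in G_l,\ l=1,2).$$
Further, set $x_i=0$ for $i\in G_3$ and $y_i=0$ for $i\in G_4.$ The sets $G_3$ and $G_4$ then contribute nothing to the sums in \eqref{diagonal equations}. By \eqref{leavitt}, these sums are equal to
$$2b_j1-b_jt_1s_1-b_jt_2s_2=0\qquad\text{and}\qquad2b_j1-b_j(s_1t_1+s_2t_2)=b_j1.$$
So \eqref{diagonal equations} holds, whatever the remaining unknowns are.

Let $G=G_0\cup G_1\cup G_2.$ The equations \eqref{corner equations} now read
$$\sum_{i\in G_3}a_i^jy_i=-\sum_{i\in G}a_i^jy_i,\qquad\sum_{i\in G_4}a_i^jx_i=-\sum_{i\in G}a_i^j(x_i-x_iy_ix_i).$$
The right-hand sides are already fixed. Inverting the Vandermonde matrices of $G_3$ and $G_4,$ we find the remaining $y_i$ and $x_i.$
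\end{proof}

\begin{thm}\label{algebraic theorem} Let $m\geq1,$ let $M=5(m+1)$ and let $A\in M_M(\mathcal{A})$ be a diagonal matrix with distinct scalar diagonal entries $a_1,\ldots,a_M.$ There exist $B,N\in M_M(\mathcal{A})$ such that
$$Y=[A,B]=I+N,\qquad NA^jN=0,\quad0\leq j\leq m.$$
Consequently, $\sigma(Y)=\{1\},$ and both $(W_1)$ and \eqref{many relations} hold.
\end{thm}
\begin{proof} Take $c_i$ and $r_i$ from Lemma \ref{idempotent lemma} and let $N$ be the matrix with entries $N_{il}=-r_ic_l.$ By \eqref{moments},
$$(NA^jN)_{il}=r_i\Big(\sum_{h=1}^Ma_h^jc_hr_h\Big)c_l=0,\quad0\leq j\leq m.$$
Since $r_ic_i=1,$ all diagonal entries of $I+N$ vanish. Define
$$B_{ii}=0,\qquad B_{il}=\frac{N_{il}}{a_i-a_l},\quad i\neq l.$$
As $[A,B]_{il}=(a_i-a_l)B_{il},$ we obtain $[A,B]=I+N.$

We have $N^2=0,$ so $\sigma(Y)=\{1\}.$ Condition $(W_1)$ follows from \eqref{second derivation}. Finally, the product $\delta_A^i(N)\delta_A^j(N)$ is a linear combination of terms $A^pNA^lNA^q$ with $l\leq i+j.$ It therefore vanishes when $i+j\leq m.$ Since $\delta_A^i(Y)-\delta_A^i(N)$ is a multiple of $I,$ this gives \eqref{many relations}.
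\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}] Apply Theorem \ref{algebraic theorem} with $\mathcal{A}=B(H)$ and $a_i=i,$ and identify $H^M$ with $H.$ This proves the assertion for $\Sigma=\{1\}.$

In the general case, choose a normal operator $D$ on $H$ with $\sigma(D)=\Sigma$ and pass to the operators $A\otimes I$ and $B\otimes D.$ Their commutator is
$$Y\otimes D=I\otimes D+N\otimes D.$$
The second summand is nilpotent and commutes with the first one, so the spectrum of the sum is $\Sigma.$ The relations \eqref{many relations} persist because $\delta_{A\otimes I}^i(Y\otimes D)=\delta_A^i(Y)\otimes D.$
\end{proof}

\begin{cor}\label{banach corollary} Suppose that a Banach space $F$ has a nonzero complemented subspace $E$ which is isomorphic to $E\oplus E.$ There exist $A,B\in B(F)$ which satisfy $(W_1)$ and for which $1\in\sigma(Y).$ This applies, in particular, to $c_0,$ $C[0,1],$ $l_p$ and $L_p(0,1),$ $1\leq p\leq\infty.$
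\end{cor}
\begin{proof} Apply Theorem \ref{algebraic theorem} with $\mathcal{A}=B(E)$ and $m=1.$ Since $E^{10}$ is isomorphic to $E,$ we obtain the required operators on $E.$ Extend them by zero to a complement of $E.$
\end{proof}

\section{Quantitative Jacobson lemma: lower estimate}

We now cut the example of the previous section down to matrices. We use the familiar device of adding a grading and discarding the high degrees, as one does when truncating a Fock space.

\begin{thm}\label{lower theorem} There is a constant $C$ such that, for every $n\geq1,$ there exist matrices $A_n=A_n^*$ and $B_n$ of size $d_n\leq10^{n+2}$ which satisfy $(W_1),$ have norm at most $C,$ and whose commutator $Y_n$ obeys
$$\|Y_n^j\|\geq1,\quad1\leq j\leq n.$$
\end{thm}
\begin{proof} Let $A,$ $B$ and $Y=I+N$ be given by Theorem \ref{algebraic theorem} for $\mathcal{A}=B(H),$ $m=1$ and $a_i=i.$ Let $P_1,\ldots,P_{10}$ be the spectral projections of $A.$ By construction,
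\begin{equation}\label{formula for B}
B=\sum_{i\neq l}\frac{P_iYP_l}{i-l}.
\end{equation}
Since $N^2=0,$ there is a unit vector $\xi$ with $Y\xi=\xi.$ Define subspaces
$$H_0={\rm span}\{P_1\xi,\ldots,P_{10}\xi\},\qquad H_{j+1}=\sum_{i=1}^{10}P_iYH_j.$$
Each $H_j$ is invariant under all $P_i,$ and hence under $A.$ Moreover, $\dim(H_j)\leq10^{j+1}$ and $YH_j\subset H_{j+1}.$ By \eqref{formula for B}, we also have $BH_j\subset H_{j+1}.$

The external orthogonal sum $H_0\oplus\cdots\oplus H_n$ has dimension $d_n\leq10^{n+2}.$ On this space, set
$$A_n(v_0,\ldots,v_n)=(Av_0,\ldots,Av_n),\qquad B_n(v_0,\ldots,v_n)=(0,Bv_0,\ldots,Bv_{n-1}).$$
Then $A_n=A_n^*,$ $\|A_n\|\leq\|A\|,$ $\|B_n\|\leq\|B\|$ and
$$Y_n(v_0,\ldots,v_n)=(0,Yv_0,\ldots,Yv_{n-1}).$$
The operator $Y_n^2A_n-2Y_nA_nY_n+A_nY_n^2$ annihilates the last two summands. For $j\leq n-2,$ it maps the $j$-th summand to the $(j+2)$-nd one by $\delta_Y^2(A)=0.$ Thus, $(W_1)$ holds.

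For $j\leq n,$ the vector $Y_n^j(\xi,0,\ldots,0)$ has the single nonzero coordinate $Y^j\xi=\xi.$ Hence, $\|Y_n^j\|\geq1.$
\end{proof}

Dividing $A_n$ and $B_n$ by $C$ and adding a zero direct summand, we obtain Theorem \ref{main2}(i) with $c=C^{-2}.$

\section{Quantitative Jacobson lemma: upper estimate}\label{upper section}

The proof of Theorem \ref{riesz theorem} in \cite{St} evaluates the trace of $Y$ on a Riesz subspace in two ways. For an approximate eigenvalue $\lambda$ there is no such subspace. We use instead a state of the form
$$S\mapsto\frac{{\rm Tr}(X^{\theta}S)}{{\rm Tr}(X^{\theta})}$$
with a small $\theta>0.$ We choose $X$ so that this state nearly vanishes on both $[A,B]$ and $Y-\lambda I.$ The model for this argument is Connes' use of Dixmier traces to produce hypertraces \cite{Connes}, together with the description of Dixmier traces by $\zeta$-functions (see e.g. \cite{CPS}). No result from these papers is needed.

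Until the end of the proof of Theorem \ref{resolvent theorem}, $A=A^*$ and $B$ are $d\times d$ contractions satisfying \eqref{weak condition}. We fix $\lambda\in\mathbb{C}$ with $0<r:=|\lambda|\leq1$ and write $T=Y-\lambda I,$ so that $\|T\|\leq3.$ By Theorem \ref{riesz theorem}, $Y$ is nilpotent, and hence $T$ is invertible. Set
$$\varepsilon=\|T^{-1}\|^{-1},\qquad\eta=\frac r4,\qquad K=2^{k+1}\Big(\frac6{\eta}\Big)^k,$$
and fix a unit vector $\xi$ with $\|T\xi\|=\varepsilon.$

\subsection{Words applied to an approximate eigenvector}

For a formal word $w$ in the letters $A$ and $T,$ let $p(w)$ and $q(w)$ be the numbers of occurrences of $A$ and $T,$ respectively. We also denote by $w$ the corresponding product of matrices. The empty word gives $I.$

\begin{lem}\label{word lemma} If $q(w)>kp(w),$ then $\|w\xi\|\leq6^{q(w)}\varepsilon.$
\end{lem}
\begin{proof} Assign to every word a matrix $u(w)$ by the rules
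$$u(\emptyset)=I,\qquad u(Aw)=Au(w),\qquad u(Tw)=\delta_T(u(w)).$$
We claim that, for every word $w,$
$$u(w)\in\mathcal{F}_{kp(w)-q(w)},\qquad\|u(w)\|\leq6^{q(w)},\qquad\|w\xi-u(w)\xi\|\leq6^{q(w)}\varepsilon.$$
We use induction on the length. The first assertion follows from \eqref{filtration}, and the second one from $\|A\|\leq1$ and $\|\delta_T\|\leq6.$ The third one is clearly inherited by $Aw.$ For $Tw,$ we write
$$Tw\xi-u(Tw)\xi=T(w\xi-u(w)\xi)+u(w)T\xi.$$
The norm of the right-hand side is at most $3\cdot6^{q(w)}\varepsilon+6^{q(w)}\varepsilon\leq6^{q(w)+1}\varepsilon.$ The claim is established.

If $q(w)>kp(w),$ then $u(w)=0$ by the first assertion, and the third one gives the required bound.
\end{proof}

\begin{lem}\label{gram lemma} There exists a positive matrix $X$ such that $X\geq\varepsilon^2I,$ $\|X\|\geq1$ and
\begin{equation}\label{gram estimates}
AXA\leq K^2X,\qquad TXT^*\leq\eta^2X+117\varepsilon^2I.
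\end{equation}
\end{lem}
\begin{proof} Let $\mathcal{W}$ be the set of words with $q(w)\leq kp(w),$ and put
$$\gamma(w)=K^{-p(w)}\eta^{-q(w)}.$$
If $w\in\mathcal{W}$ and $p(w)=p,$ then
$$6^{q(w)}\gamma(w)\leq K^{-p}(6/\eta)^{kp}=2^{-(k+1)p}.$$
Such a word has length at most $(k+1)p,$ so there are fewer than $2^{(k+1)p+1}$ of them. Therefore,
\begin{equation}\label{weight sum}
\sum_{w\in\mathcal{W}}36^{q(w)}\gamma(w)^2\leq2\sum_{p=0}^{\infty}2^{-(k+1)p}<3.
\end{equation}
Since $\|w\xi\|\leq3^{q(w)},$ the series
$$X_0=\sum_{w\in\mathcal{W}}\gamma(w)^2(w\xi)(w\xi)^*$$
converges. The term of the empty word shows that $\|X_0\|\geq1.$

The map $w\mapsto Aw$ is an injection of $\mathcal{W}$ into itself, and $\gamma(w)=K\gamma(Aw).$ Hence, $AX_0A\leq K^2X_0.$

Similarly, $\gamma(w)=\eta\gamma(Tw).$ So the words $w\in\mathcal{W}$ with $Tw\in\mathcal{W}$ contribute at most $\eta^2X_0$ to $TX_0T^*.$ For every other $w\in\mathcal{W},$ Lemma \ref{word lemma} gives $\|Tw\xi\|\leq6^{q(w)+1}\varepsilon.$ By \eqref{weight sum}, the total contribution of these words has norm at most $108\varepsilon^2.$ Thus,
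$$TX_0T^*\leq\eta^2X_0+108\varepsilon^2I.$$
As $A^2\leq I$ and $TT^*\leq9I,$ the matrix $X=X_0+\varepsilon^2I$ has all the stated properties.
\end{proof}

\subsection{An almost tracial state}

Let $X$ be as in Lemma \ref{gram lemma}. Set $L=\log(K),$ so that $L>1,$ and define
$$\theta=\frac{r}{16L},\qquad\varphi(S)=\frac{{\rm Tr}(X^{\theta}S)}{{\rm Tr}(X^{\theta})}.$$
The next two lemmas estimate the state $\varphi$ on $Y$ and on $T.$

\begin{lem}\label{state on Y} We have $|\varphi(Y)|\leq r/2.$
\end{lem}
\begin{proof} Consider the entire function $\Phi(z)=X^{-z}AX^z.$ Its norm depends only on $\Re z,$ and $\|\Phi(0)\|\leq1.$ By \eqref{gram estimates},
$$\|\Phi(1/2)\|^2=\|X^{-1/2}AXAX^{-1/2}\|\leq K^2.$$
Since $A=A^*,$ we have $\Phi(-1/2)=\Phi(1/2)^*,$ and so $\|\Phi(-1/2)\|\leq K$ as well. The three lines theorem yields
$$\|\Phi(z)\|\leq K^{2|\Re z|},\quad|\Re z|\leq1/2.$$
In particular, $\|\Phi(z)-A\|\leq e+1<4$ in the disc $|z|\leq1/(2L).$ By the Schwarz lemma,
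$$\|\Phi(\theta)-A\|\leq8L\theta=r/2.$$

We have $AX^{\theta}=X^{\theta}\Phi(\theta),$ whence $\varphi(BA)=\varphi(\Phi(\theta)B).$ Consequently,
$$|\varphi(Y)|=|\varphi((A-\Phi(\theta))B)|\leq r/2.\qedhere$$
\end{proof}

\begin{lem}\label{state on T} We have $|\varphi(T)|^2\leq\eta^2+117d\varepsilon^{2\theta}.$
\end{lem}
\begin{proof} Put $S=X^{-1/2}TX^{1/2},$ so that $\varphi(S)=\varphi(T).$ By the Cauchy-Schwarz inequality and \eqref{gram estimates},
$$|\varphi(T)|^2\leq\varphi(SS^*)=\varphi(X^{-1/2}TXT^*X^{-1/2})\leq\eta^2+117\varepsilon^2\varphi(X^{-1}).$$
Since $\|X\|\geq1,$ we have ${\rm Tr}(X^{\theta})\geq1.$ Since $X\geq\varepsilon^2I$ and $\theta<1,$ it follows that
$$\varphi(X^{-1})\leq{\rm Tr}(X^{\theta-1})\leq d\varepsilon^{2\theta-2}.\qedhere$$
\end{proof}

Together, these lemmas show that the resolvent of $Y$ at a fixed point grows at most polynomially with the dimension.

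\begin{thm}\label{resolvent theorem} Let $A=A^*$ and $B$ be $d\times d$ contractions satisfying \eqref{weak condition}. If $0<|\lambda|=r\leq1,$ then
$$\log\|(Y-\lambda I)^{-1}\|\leq\frac{8k}{r}\log\Big(\frac{96}{r}\Big)\log\Big(\frac{624d}{r^2}\Big).$$
\end{thm}
\begin{proof} We have $\lambda=\varphi(Y)-\varphi(T).$ Hence, $|\varphi(T)|\geq r/2$ by Lemma \ref{state on Y}. Lemma \ref{state on T} now gives
$$\frac{r^2}4\leq\frac{r^2}{16}+117d\varepsilon^{2\theta},\qquad\text{that is,}\qquad\varepsilon^{-2\theta}\leq\frac{624d}{r^2}.$$
It remains to note that $1/(2\theta)=8L/r$ and $K=2^{k+1}(24/r)^k\leq(96/r)^k.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(ii)] By homogeneity, we may assume that $\|A\|=\|B\|=1.$ Put $s=n/\log(d).$ We must show that
$$\|Y^n\|^{1/n}\leq C_k\frac{\log(2+s)}{s}.$$
If $s\leq2,$ this follows from $\|Y\|\leq2,$ provided that $C_k\geq6.$ If $n\geq d,$ then $Y^n=0.$

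Suppose that $s>2$ and $n<d,$ and take $r=\log(2+s)/s.$ Then
$$\frac1{2d}\leq\frac1s\leq r\leq1.$$
Therefore, with an absolute constant $C_0,$
$$\log\Big(\frac{96}r\Big)\leq C_0\log(2+s),\qquad\log\Big(\frac{624d}{r^2}\Big)\leq C_0\log(d).$$
By Theorem \ref{resolvent theorem}, on the circle $|\lambda|=r$ we have
$$\log\|(Y-\lambda I)^{-1}\|\leq8kC_0^2s\log(d)=8kC_0^2n.$$
Since $\sigma(Y)=\{0\},$
$$\|Y^n\|=\Big\|\frac1{2\pi i}\int_{|\lambda|=r}\lambda^n(\lambda I-Y)^{-1}d\lambda\Big\|\leq r^ne^{8kC_0^2n}.$$
Taking $n$-th roots completes the proof.
\end{proof}

The following example shows that the estimate is within logarithmic factors of the best possible one for all $n<d.$ It also shows that nilpotency of $Y$ alone gives no decay in this range.

\begin{ex} Let $e_0,\ldots,e_n$ be an orthonormal basis. Let $Be_j=e_{j+1}$ for $j<n$ and $Be_n=0.$
\begin{enumerate}[{\rm (i)}]
\item If $Ae_j=(j/n)e_j,$ then $Y=B/n$ and $[A,Y]=Y/n.$ Thus, $(W_1)$ holds and $\|Y^n\|^{1/n}=1/n.$
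\item If $Ae_j=0$ for even $j$ and $Ae_j=e_j$ for odd $j,$ then $Ye_j=\pm e_{j+1}$ for $j<n$ and $Ye_n=0.$ Thus, $Y$ is nilpotent, while $\|Y^n\|=1.$
\end{enumerate}
\end{ex}

\section{Applications to operator algebras}

We begin with a positive result. It is obtained from Theorem \ref{riesz theorem} by passing to a quotient which is minimal among those preserving the spectral radius. Reductions of this kind are standard in the study of spectral radii in type I algebras (see \cite{ShT}).

We use the following facts from \cite[Chapters 4 and 6]{Pedersen}. Unitisations, $C^*$-subalgebras and quotients of type I $C^*$-algebras are of type I. A separable prime $C^*$-algebra has a faithful irreducible representation. The image of a type I $C^*$-algebra under an irreducible representation contains all compact operators.

\begin{thm}\label{type I theorem} Let $\mathcal{A}$ be a $C^*$-algebra of type I. If $A,B\in\mathcal{A}$ satisfy \eqref{weak condition}, then $Y$ is quasinilpotent.
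\end{thm}
\begin{proof} We may assume that $\mathcal{A}$ is unital and separable. Suppose that the spectral radius $\rho$ of $Y$ is positive. The image of $Y$ in the quotient by a closed ideal $J$ has spectral radius $\rho$ if and only if
\begin{equation}\label{good ideals}
\|Y^n+J\|\geq\rho^n,\quad n\geq1.
\end{equation}
If every ideal in a chain satisfies \eqref{good ideals}, then so does the closure of their union. By Zorn's lemma, there is a maximal ideal with this property, and we pass to the quotient by it. Thus, we may assume that the spectral radius of $Y+J$ is less than $\rho$ for every nonzero closed ideal $J.$

If two nonzero closed ideals $J_1$ and $J_2$ had zero intersection, then $\mathcal{A}$ would embed isometrically into $\mathcal{A}/J_1\oplus\mathcal{A}/J_2.$ The spectral radius of $Y$ would then be less than $\rho.$ Hence, $\mathcal{A}$ is prime, and we may regard it as an irreducible algebra of operators containing the compact ones.

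The compact operators form a nonzero closed ideal, so the essential spectral radius of $Y$ is less than $\rho.$ A point of $\sigma(Y)$ of modulus $\rho$ is therefore isolated and has a finite-dimensional Riesz subspace. This contradicts Theorem \ref{riesz theorem}.
\end{proof}

\begin{lem}\label{embedding lemma} Suppose that a von Neumann algebra $\mathcal{M}$ does not satisfy condition (iii) of Theorem \ref{main3}. For every sequence of positive integers $d_n,$ there is an injective (not necessarily unital) $*$-homomorphism from the $l_{\infty}$-sum of the algebras $M_{d_n}(\mathbb{C})$ into $\mathcal{M}.$
\end{lem}
\begin{proof} It suffices to find nonzero systems of $d_n\times d_n$ matrix units in $\mathcal{M}$ with mutually orthogonal supports, since the embedding is then given by strongly convergent sums. By the type decomposition, one of three cases occurs.

If $\mathcal{M}$ has a properly infinite summand, then it contains a copy of $B(H),$ where such systems exist. If $\mathcal{M}$ has a summand of type ${\rm II}_1,$ choose a sequence of nonzero orthogonal projections in it and split the $n$-th one into $d_n$ equivalent projections. Otherwise, $\mathcal{M}$ has nonzero summands of type ${\rm I}_l$ for arbitrarily large finite $l.$ We then place the $n$-th system in a summand with $l\geq d_n,$ using a different summand for each $n.$
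\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}] It is clear that (i) implies (ii). An algebra as in (iii) has only finite-dimensional irreducible representations, so it is a $C^*$-algebra of type I. Hence, (iii) implies (i) by Theorem \ref{type I theorem}.

Suppose that (iii) fails. Let $A_n$ and $B_n$ be the matrices from Theorem \ref{lower theorem}. They are uniformly bounded, so Lemma \ref{embedding lemma} allows us to regard
$$A=\bigoplus_nA_n,\qquad B=\bigoplus_nB_n$$
as elements of $\mathcal{M}.$ Here, $A$ is self-adjoint and $(W_1)$ holds. Moreover,
$$\|Y^n\|\geq\|Y_n^n\|\geq1,\quad n\geq1.$$
Thus, the spectral radius of $Y$ is at least $1,$ and (ii) fails.
\end{proof}

\begin{rem} Two questions are not decided here. We do not know whether Theorem \ref{main2}(ii) holds without the assumption $A=A^*,$ which is used in Lemma \ref{state on Y}. Nor do we know whether the conclusion of Theorem \ref{type I theorem} fails in every $C^*$-algebra which is not of type I.
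\end{rem}

\end{document}
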